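\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Coloring t-perfect graphs with a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
    Novakovi\'c and Weltge recently proved that t-perfect graphs are 130-colorable, refining the proof of the first finite bound by Chudnovsky, Cook, Davies, Oum, and Tan.
    We give a much shorter proof, which also lowers the bound to 65.

    Most of the work in both earlier proofs goes into building a rope, a cyclic arrangement of induced paths whose parities can be chosen.
    We allow gaps between consecutive paths and close them afterwards by t-contractions.
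    Such a loose rope is obtained by repeating a single parity argument, which needs no case distinction.
\end{abstract}

\section{Introduction}

The \emph{stable set polytope} of a graph $G$ is the convex hull of the characteristic vectors of its stable sets.
Each of its points $x$ lies in $[0,1]^{V(G)}$, has weight at most $1$ on the two ends of any edge, and has weight at most $k$ on the vertices of any cycle of length $2k+1$.
Following Chv\'atal~\cite{chvatal}, $G$ is called \emph{t-perfect} if these constraints already describe the polytope.

An example of Laurent and Seymour~\cite[p.~1207]{schrijver} shows that t-perfect graphs may need four colors, and it is not known whether four always suffice~\cite[8.14]{jensentoft}.
The first constant bound, 199053, is due to Chudnovsky, Cook, Davies, Oum, and Tan~\cite{ccdot}.
Novakovi\'c and Weltge~\cite{nw} brought it down to 130 with a more economical, but also more intricate, version of the same construction.
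The purpose of this paper is to give a simple proof of their theorem.
The simpler argument also uses fewer colors.

\begin{theorem}\label{thm:main}
    The chromatic number of a t-perfect graph is at most 65.
\end{theorem}

We keep the outline of~\cite{ccdot,nw}: remove the short odd cycles, find a rope within one distance level, and use the lower levels to turn the rope into an odd wheel t-minor.
What we replace is the construction of the rope, which is the technical core of both papers and takes eight lemmas in~\cite{nw}.
Here it takes one.
The only result that we use without proof is that t-minors of t-perfect graphs are t-perfect~\cite{gs}.

As in~\cite{ccdot,nw}, the bound extends to \emph{h-perfect} graphs, for which the description of the stable set polytope may also require weight at most $1$ on every clique.

\begin{corollary}\label{cor:h}
    If $G$ is h-perfect, then $\chi(G) \le \omega(G) + 62$.
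\end{corollary}

Section~\ref{sec:basics} defines loose ropes, derives the above results from two statements about them, and compares our argument with the earlier ones.
We construct loose ropes in Sections~\ref{sec:rope} and~\ref{sec:links}, and extract the odd wheel in Section~\ref{sec:wheel}.

\section{Loose ropes and odd wheels}
\label{sec:basics}

All graphs are finite and simple.
If the neighbors of a vertex $v$ form a stable set, the \emph{t-contraction} at $v$ merges $v$ and all its neighbors into one vertex.
The graphs that arise from $G$ by t-contractions and vertex deletions are its \emph{t-minors}.
By a result of Gerards and Shepherd~\cite{gs} (see also~\cite[Lem.~2.1]{ccdot}), every t-minor of a t-perfect graph is t-perfect.

An \emph{odd wheel} consists of a cycle $D$ of length $2k+1 \ge 3$ and a further vertex $w$ adjacent to all of $D$.
It is not t-perfect, since the all-$\frac13$ vector violates the inequality $k x_w + \sum_{v \in V(D)} x_v \le k$, which holds for all stable sets.
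Hence no t-perfect graph has an odd wheel t-minor.

The \emph{odd girth} of a graph is the minimum length of an odd cycle, or $\infty$ if there is none.
The following known fact raises it at the price of one color.

\begin{proposition}[{Marcus~\cite{marcus}, see also~\cite[Lem.~3.4]{ccdot}}]\label{prop:marcus}
    In a t-perfect graph, some stable set meets all shortest odd cycles.
\end{proposition}

\begin{proof}
    Let the odd girth be $2k+1$.
    The all-$\frac{k}{2k+1}$ vector satisfies the defining constraints, so it is a convex combination of stable sets.
    As the constraint of each shortest odd cycle is tight, every stable set with a positive coefficient contains $k$ vertices of each such cycle.
\end{proof}

We write $N_G^t(u)$ and $N_G^t[u]$ for the sets of vertices at $G$-distance exactly $t$ and at most $t$ from $u$, omitting $t$ if $t=1$.
The sets $N_G^t(u)$ are called \emph{levels}.
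A vertex set $C$ is \emph{connected} if $G[C]$ is, and $\chi(C)$ stands for $\chi(G[C])$.
We use two standard facts.
\begin{itemize}
    \item[(L1)] If $\chi(G) \ge 2c+1$, then some level has chromatic number at least $c+1$.
    Otherwise, we could color each component with $c$ colors for its even levels and $c$ others for its odd levels.
    \item[(L2)] If $G$ has odd girth at least 13, then $N_G^t(u)$ is stable for all $t \le 5$, as an edge in it would give a closed walk of length $2t+1$.
    Thus $N_G^5[u]$ is properly 2-colored by the parity of the distance from $u$.
\end{itemize}

Let $Y$ be an induced subgraph of $G$.
For $v,v' \in V(Y)$, a \emph{link from $v$ to $v'$} is an induced path in $Y$ that starts in $N_Y^2(v)$ and ends in $N_Y^2(v')$.
It is \emph{odd} or \emph{even} according to its length, and its \emph{interior} consists of all its vertices except the two ends.
A \emph{loose $r$-rope in $Y$} consists of vertices $v_0,\dots,v_r$ of $Y$ and sets of links $\mathcal P_0,\dots,\mathcal P_r$, called \emph{segments}, such that
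\begin{itemize}
    \item[a)] for $i \in [r] = \{1,\dots,r\}$, the segment $\mathcal P_i$ consists of an odd and an even link from $v_{i-1}$ to $v_i$, while $\mathcal P_0$ consists of one link from $v_r$ to $v_0$,
    \item[b)] any two of $v_0,\dots,v_r$ are at $G$-distance at least 6, and
    \item[c)] the interior of each link is at $Y$-distance at least 3 from $v_0,\dots,v_r$ and from the interiors of the links in all other segments.
\end{itemize}
The two links of one segment may intersect.
Although the links stop short of the vertices $v_i$, a loose rope serves the same purpose as the ropes of~\cite{ccdot,nw}.

\begin{proposition}\label{prop:wheel}
    Let $G$ have odd girth at least 13, and let $Y$ be the subgraph induced by a level $N_G^t(u)$.
    If there is a loose $5$-rope in $Y$, then some odd wheel is a t-minor of $G$.
\end{proposition}

The advantage of loose ropes is that they are easy to find.

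\begin{theorem}\label{thm:rope}
    Let $r \ge 1$, let $G$ have odd girth at least 13, and let $Y$ be an induced subgraph of $G$ with $\chi(Y) \ge 6r+1$.
    Then there is a loose $r$-rope in $Y$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    A t-perfect graph of odd girth at least 13 is 60-colorable.
    Indeed, otherwise (L1) gives a level of chromatic number at least $31 = 6 \cdot 5 + 1$.
    This level contains a loose $5$-rope by Theorem~\ref{thm:rope}, and Proposition~\ref{prop:wheel} yields an odd wheel t-minor, which is impossible.
    By Proposition~\ref{prop:marcus}, any t-perfect graph reaches odd girth at least 13 after the deletion of five stable sets, so $60+5$ colors suffice.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:h}]
    We use an argument of Seb\H{o} (see~\cite{bruhnstein}) and Marcus~\cite{marcus}.
    If $\omega(G) \ge 3$, the proof of Proposition~\ref{prop:marcus}, applied to the all-$\frac{1}{\omega(G)}$ vector, gives a stable set meeting all maximum cliques.
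    Induced subgraphs inherit h-perfection, so for $\omega(G) \ge 2$ we can delete $\omega(G)-2$ stable sets to leave a triangle-free h-perfect graph.
    This graph is t-perfect and has odd girth at least 5, so the previous proof colors it with $60+4$ colors.
\end{proof}

Let us compare Theorem~\ref{thm:rope} with its counterparts~\cite[Thm.~4.1]{ccdot} and~\cite[Thm.~2.3]{nw}.
All three add one segment at a time and close the rope through lower levels.
All three also build on an idea of Chudnovsky, Scott, Seymour, and Spirkl~\cite[proof of~3.1]{csss}, who find paths of both parities by sorting vertices according to their ``earliest grandparent'' in a breadth-first order.
The proofs in~\cite{ccdot,nw} carry along a set that dominates the remaining vertices, and split these vertices into three classes according to how their neighbors in this set attach.
The classes then need separate treatment.

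We make two changes.
First, we take grandparents with respect to distance in all of $Y$.
Then every vertex is treated in the same way, and a plain distance condition replaces the dominating set.
Second, we do not fit consecutive paths together, but leave this to t-contractions.
This removes the lemmas and case checks that keep the paths induced where they meet.

\section{Constructing a loose rope}
\label{sec:rope}

Each of the segments $\mathcal P_1,\dots,\mathcal P_r$ comes from one application of the following lemma, which we prove in the next section.

\begin{lemma}\label{lem:step}
    Let $G$ have odd girth at least 13 and let $Y$ be an induced subgraph of $G$.
    Let $C \subseteq V(Y)$ be connected with $\chi(C) \ge 4$, and let $v \in C$.
    Then there are a connected set $C' \subseteq C \setminus N_G^5[v]$ with $\chi(C') \ge \chi(C) - 3$, a vertex $v' \in C'$, and an odd and an even link from $v$ to $v'$ whose interiors
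    \begin{itemize}
        \item are contained in $C$, and
        \item are at $Y$-distance at least 3 from $\{v\} \cup C'$.
    \end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rope}]
    By (L1), some level $N_Y^s(z)$ of $Y$ contains a connected set $C_0$ with $\chi(C_0) \ge 3r+1$.
    Pick any $v_0 \in C_0$.
    For $i = 1,\dots,r$, apply Lemma~\ref{lem:step} to $C_{i-1}$ and $v_{i-1}$ to obtain $C_i$, $v_i$, and a pair of links $\mathcal P_i$.
    This is possible because $\chi(C_{i-1}) \ge 3r+1-3(i-1) \ge 4$.

    The sets $C_i$ are nested, so $C_i$ is at $G$-distance at least 6 from $v_0,\dots,v_{i-1}$.
    This gives~b).
    Now consider the interior of a link in $\mathcal P_i$.
    It lies in $C_{i-1}$, and so is at distance at least 6 from $v_0,\dots,v_{i-2}$.
    It is also at $Y$-distance at least 3 from $v_{i-1}$ and from $C_i$, and $C_i$ contains $v_i,\dots,v_r$ and the interiors of all later links.
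    Hence c) holds for $\mathcal P_1,\dots,\mathcal P_r$.

    It remains to find $\mathcal P_0$.
    By b), we have $s \ge 3$.
    Choose $a \in N_Y^2(v_r)$ and $b \in N_Y^2(v_0)$ in the level $N_Y^{s-2}(z)$.
    Both have a neighbor in the connected set $N_Y^{s-3}[z]$, and a shortest path from $a$ to $b$ with interior in this set is a link from $v_r$ to $v_0$.
    Its interior is at $Y$-distance at least 3 from $C_0$, which contains $v_0,\dots,v_r$ and the interiors of all other links.
\end{proof}

\section{Constructing odd and even links}
\label{sec:links}

The first step of the following proof is the argument of~\cite[Lem.~4.1]{nw}, and a set similar to $T$ appears in the proof of~\cite[Lem.~4.3]{nw}.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
    Let $X = C \setminus N_G^5[v]$.
    By (L2), $N_G^5(v)$ is stable and $N_G^4[v]$ is 2-colorable.
    There are no edges between $N_G^4[v]$ and $X$, so $\chi(C) \le 1 + \max\{2,\chi(X)\}$.
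    As $\chi(C) \ge 4$, we get $\chi(X) \ge \chi(C)-1$.

    \textbf{Coloring by parity:}
    Order the vertices of the connected graph $F = Y[C \cup N_Y^2[v]]$ by increasing $F$-distance from $v$, breaking ties arbitrarily.
    For $x \in X$, let
    \[
        m(x) = \text{the first vertex of $F$ that lies in } N_Y^2[x],
    \]
    and let $P_x$ be a shortest path in $F$ from $v$ to $m(x)$.
    This path is induced, and it has length at least 4 since $x \notin N_G^5[v]$.
    Its second-to-last vertex precedes $m(x)$ and thus lies outside $N_Y^2[x]$.
    Therefore $x \in N_Y^2(m(x))$.
    This level of $Y$ is stable by (L2), so $m(x) \ne m(y)$ whenever $x,y \in X$ are adjacent.

    Color each $x \in X$ by the parity of the length of $P_x$.
    Let $T$ be the set of all $x \in X$ that have a neighbor $y \in X$ of the same color such that $m(y)$ precedes $m(x)$.
    Every monochromatic edge has an end in $T$, so $X \setminus T$ is 2-colorable and $\chi(T) \ge \chi(C) - 3 \ge 1$.
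    Let $C'$ be the vertex set of a component of $Y[T]$ with $\chi(C') = \chi(T)$, and choose $v' \in C'$ with $m(v')$ as early as possible.
    By this choice,
    \begin{equation}\label{eq:far}
        \text{every vertex of $F$ that precedes $m(v')$ is at $Y$-distance at least 3 from $C'$.}
    \end{equation}

    \textbf{Finding the links:}
    As $v' \in T$, it has a neighbor $y \in X$ of the same color such that $m(y)$ precedes $m(v')$.
    Let $p$ be a common neighbor of $m(y)$ and $y$ in $Y$; see Figure~\ref{fig:links}.
    By~\eqref{eq:far}, all of $P_y$ is at $Y$-distance at least 3 from $v'$.
    Hence $p \in N_Y^2(v')$ and $p$ is not on $P_y$.
    Any neighbor of $p$ on $P_y$ lies in $N_Y^2[y]$ and therefore equals $m(y)$.
    So appending $p$ to $P_y$ gives an induced path $P_y p$.

    Thus $P_{v'}$ and $P_y p$ are induced paths from $v$ to $N_Y^2(v')$, and their lengths have different parity.
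    Delete the first two vertices from each.
    Since $N_F^k(v) = N_Y^k(v)$ for $k \le 2$, the resulting paths start in $N_Y^2(v)$, and their interiors lie in $V(F) \setminus N_Y^2[v] = C \setminus N_Y^2[v]$.
    All interior vertices precede $m(v')$, so by~\eqref{eq:far} they are at $Y$-distance at least 3 from $C'$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vertex/.style={circle, fill=black, inner sep=1.4pt}]
    \draw[gray] (0,0) circle (1.2);
    \node at (-0.25,-0.65) {$N_Y^2[v]$};
    \draw[gray] (9,0) ellipse (1.4 and 0.8);
    \node at (9.6,0) {$C'$};
    \node[vertex, label=left:{$v$}] (v) at (0,0) {};
    \node[vertex] (a1) at (25:0.6) {};
    \node[vertex] (a2) at (25:1.2) {};
    \node[vertex] (b1) at (-25:0.6) {};
    \node[vertex] (b2) at (-25:1.2) {};
    \node[vertex, label=above:{$m(v')$}] (m) at (6,0.5) {};
    \node[vertex] (q) at (7,0.5) {};
    \node[vertex, label=below:{$m(y)$}] (n) at (5,-0.5) {};
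    \node[vertex, label=below:{$p$}] (p) at (6,-0.5) {};
    \node[vertex, label=below:{$y$}] (y) at (7,-0.5) {};
    \node[vertex, label=right:{$v'$}] (e) at (8,0) {};
    \draw (a2) -- (a1) -- (v) -- (b1) -- (b2);
    \draw (m) -- (q) -- (e) -- (y) -- (p);
    \draw[very thick, dashed] (a2) -- (m);
    \draw[very thick, dashed] (b2) -- (n);
    \draw[very thick] (n) -- (p);
\end{tikzpicture}
\caption{The two links of Lemma~\ref{lem:step}, drawn in bold. The dashed paths have the same parity and may share vertices.}
\label{fig:links}
\end{figure}

\section{Constructing an odd wheel}
\label{sec:wheel}

Call a vertex set $K$ of a graph \emph{shrinkable} if it induces a connected bipartite graph, one of whose sides has no neighbors outside $K$.
Merging a shrinkable set into a single vertex yields a t-minor.
Indeed, we may t-contract at any vertex of that side, assign the new vertex to the opposite side, and repeat until one vertex of $K$ is left.

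The first and the last step below follow~\cite[Sec.~5]{ccdot}.
The middle step closes the gaps of the loose rope.

\begin{proof}[Proof of Proposition~\ref{prop:wheel}]
    Let $v_0,\dots,v_5$ and $\mathcal P_0,\dots,\mathcal P_5$ form a loose $5$-rope in $Y$.
    By b), we have $t \ge 3$.

    \textbf{Finding the center:}
    For $i \in [5]$, choose a path $v_i x_i y_i$ with $x_i \in N_G^{t-1}(u)$ and $y_i \in N_G^{t-2}(u)$.
    The set $N_G^{t-3}[u] \cup \{x_i,y_i : i \in [5]\}$ is connected, and by b), the only neighbor of $x_i$ in it is $y_i$.
    Let $H$ be a minimal connected subset of it that contains $x_1,\dots,x_5$.

    Suppose that $G[H]$ has an odd cycle $D$, and take a shortest path in $G[H]$ from each $x_i$ to $D$.
    These paths contain at most five vertices of $D$, so they miss some $z \in V(D)$.
    Their union with $D-z$ then contradicts the minimality of $H$.
    Thus $G[H]$ is bipartite, and three of the $x_i$, say $x_a,x_b,x_c$, lie on the same side.
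    Delete from $H$ all $x_i$ on the other side.
    As these are leaves, $H$ stays connected.
    The other side now lies in $N_G^{t-2}[u]$, so it has no neighbors in $Y$.

    \textbf{Closing the gaps:}
    Choose a link $P_i \in \mathcal P_i$ for each $0 \le i \le 5$; we will specify the choice below.
    Let $K_i$ consist of $N_Y[v_i]$, the last vertex of $P_i$, and the first vertex of $P_{i+1}$, where $P_6 = P_0$.
    Let $J$ be the subgraph of $G$ induced by $H$, the six links, and the six sets $K_i$.

    Since $K_i \subseteq N_Y^2[v_i]$, condition b) shows that the sets $K_i$ are disjoint, with no edges between them.
    In particular, every link has a non-empty interior.
    By c), an interior vertex of $P_i$ lies in no $K_j$ and on no other $P_j$, and all its neighbors in $J-H$ are on $P_i$.
    As links are induced, every edge of $J-H$ therefore lies within some $K_i$ or belongs to some $P_i$.

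    By (L2), $K_i$ induces a connected bipartite graph with $N_Y(v_i)$ as one side.
    In $J$, a neighbor of this side outside $K_i$ could only be some $x_j$.
    But $j = i$ would give a triangle, and $j \ne i$ would contradict~b).
    Hence the disjoint sets $K_0,\dots,K_5$, and $H$ are all shrinkable in $J$.
    Merge each $K_i$ into one vertex, again called $v_i$, and merge $H$ into a vertex $w$.
    The resulting t-minor of $G$ consists of an induced cycle, formed by $P_0,\dots,P_5$ joined end to end, and the vertex $w$, whose neighbors include $v_a,v_b,v_c$.

    \textbf{Shortening the cycle:}
    The vertices $v_a,v_b,v_c$ divide the cycle into three arcs, which end with $P_a$, $P_b$, and $P_c$, respectively.
    Since $a,b,c \in [5]$, we can choose these three links so that all three arcs have odd length.
    A vertex of the cycle that is not adjacent to $w$ lies in the interior of an arc of length at least 3.
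    Its two neighbors are non-adjacent, and the t-contraction at it shortens this arc by 2.
    The arcs stay odd and their ends stay adjacent to $w$.
    Repeating this until $w$ is adjacent to the whole cycle, we arrive at an odd wheel.
\end{proof}

\section*{Declaration of AI Usage}
The proofs and the text of this paper were produced by an AI system.

\begin{thebibliography}{9}

\bibitem{bruhnstein}
H.~Bruhn and M.~Stein.
On claw-free t-perfect graphs.
\emph{Mathematical Programming}, 133:461--480, 2012.

\bibitem{ccdot}
M.~Chudnovsky, L.~Cook, J.~Davies, S.~Oum, and J.~Tan.
Colouring t-perfect graphs.
arXiv:2412.17735, 2024.

\bibitem{csss}
M.~Chudnovsky, A.~Scott, P.~Seymour, and S.~Spirkl.
Induced subgraphs of graphs with large chromatic number. VIII. Long odd holes.
\emph{Journal of Combinatorial Theory, Series B}, 140:84--97, 2020.

\bibitem{chvatal}
V.~Chv\'atal.
On certain polytopes associated with graphs.
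\emph{Journal of Combinatorial Theory, Series B}, 18:138--154, 1975.

\bibitem{gs}
A.~M.~H. Gerards and F.~B. Shepherd.
The graphs with all subgraphs t-perfect.
\emph{SIAM Journal on Discrete Mathematics}, 11:524--545, 1998.

\bibitem{jensentoft}
T.~R. Jensen and B.~Toft.
\emph{Graph Coloring Problems}.
Wiley, 1995.

\bibitem{marcus}
K.~Marcus.
\emph{Multiflots, m\'etriques et graphes h-parfaits: les cycles impairs dans l'optimisation combinatoire}.
PhD thesis, Universit\'e Joseph Fourier, Grenoble, 1996.

\bibitem{nw}
M.~Novakovi\'c and S.~Weltge.
Coloring t-perfect graphs with fewer colors.
arXiv:2607.05961, version of October 29, 2026.

\bibitem{schrijver}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\end{thebibliography}

\end{document}
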